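\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\newtheorem{exem}[prop]{Example}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Dh}{\widehat{\mathcal D}}
\newcommand{\DD}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathfrak C}
\newcommand{\GG}{\mathfrak G}
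\newcommand{\RG}{\mathbb R\underline{\Gamma}^\dag}
\newcommand{\Ph}{\widehat{\mathbb P}}
\newcommand{\Ah}{\widehat{\mathbb A}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hdag}{{}^\dag}
\newcommand{\Qc}{\mathrm{Qc}}
\newcommand{\Coh}{\mathrm{Coh}}

\begin{document}
\title{A characterization of the arithmetic $\D$-modules\\ that admit the six operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a family of coherent complexes of arithmetic $\D$-modules on smooth projective formal
$\V$-schemes. We prove that it lies in a system of coherent coefficients stable under
Grothendieck's six operations if and only if all tensor products of its extraordinary inverse
images are coherent. Holonomicity and stability under duality then come for free. No Frobenius
structure is assumed, no extension of the base is made, and the residue field is any perfect field.
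We also show that, on any smooth formal scheme, a complex is overcoherent if and only if its
extraordinary inverse images are coherent.
\end{abstract}

\tableofcontents

\section*{Introduction}

Berthelot's arithmetic $\D$-modules are meant to supply $p$-adic coefficients, on varieties of
characteristic $p$, that are preserved by the six operations (see \cite{B02}). Let $\V$ be a
complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field $k$,
and let $\PP$ be a smooth formal $\V$-scheme. The basic finiteness condition on a complex of
$\D^\dag_{\PP,\Q}$-modules is coherence. It is preserved by proper direct images and by duality,
but not by extraordinary inverse images, local cohomology or tensor products. In characteristic
zero one cures this by asking for holonomicity. Here that is not enough: a connection of rank one
with a $p$-adic Liouville exponent can have infinite-dimensional cohomology. So one has to ask
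which coherent complexes can belong to a stable theory at all.

Two kinds of sufficient condition are known. The first is a Frobenius structure. Caro introduced
overcoherent complexes \cite{C04}, which stay coherent under smooth inverse image and
localization, and overholonomic complexes \cite{C09}, for which duality may also be inserted any
number of times. He proved in \cite{C08} that an $F$-complex on a proper $\PP$ is overcoherent as
soon as its extraordinary inverse images are coherent, and suggested that neither properness nor
Frobenius should be needed. Using Kedlaya's semistable reduction theorem, Caro and Tsuzuki
\cite{CT} showed that overcoherent $F$-complexes are overholonomic and stable under the six
operations. Caro deduced the stability of holonomic $F$-complexes on projective formal schemes
\cite{C11b}.

Without Frobenius, the known results build the desired stability into the hypotheses. Holonomicity
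is proved in \cite{C16b} for modules that remain overcoherent after every extension of $\V$. The
stable categories of \cite{C18} (see also \cite{C26}) are obtained by imposing such a condition
along all iterations of the operations, duality included.

We give a condition that is necessary and sufficient (Theorem \ref{main}).
\emph{A family of coherent complexes on smooth projective formal $\V$-schemes lies in a system of
coherent complexes stable under the six operations if and only if
\[
f_1^!\E_1\otimes\cdots\otimes f_r^!\E_r
\]
is coherent for all members $\E_1,\dots,\E_r$ of the family and all morphisms $f_1,\dots,f_r$ with
a common smooth source. Its members are then holonomic and overholonomic.}
Thus two of the operations control the other four, and holonomicity is a consequence of stability.

\medskip
The first part is local. In \ref{A} we remove properness and Frobenius from the theorem of
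\cite{C08}. We keep Caro's descent along de Jong's alterations, but apply it to the constant
coefficient alone and then use the projection formula. In \ref{B} we prove that, in dimension $d$,
a coherent module whose $(d+1)$-st tensor power is coherent is generically a convergent isocrystal.
The proof is a $p$-adic version of the count of Gelfand--Kirillov dimensions. It takes place at the
generic point, which is why it needs no extension of $k$.

In the second part we study the families that are maximal for the above condition. Their stability
under everything except duality is formal. For duality we use induction on the dimension of the
support. A descent lemma for finite maps and Kedlaya's \'etale covers of affine space (used in a
similar way in \cite{C11b}) reduce the problem to an overconvergent isocrystal on $\mathbb A^d$.
Its dual isocrystal is a summand of one of its tensor powers. The remaining contribution of the
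hyperplane at infinity is recovered from a projection to $\mathbb P^{d-1}$. This last step is
modelled on Deligne's proofs of finiteness and biduality in \'etale cohomology \cite{De}.

\begin{center}{\bf Notation}\end{center}

We write $K$ for the fraction field of $\V$ and $\varpi$ for a uniformizer. A \emph{formal scheme}
is a smooth, separated, quasi-compact formal $\V$-scheme. It is \emph{projective} if it has a
closed immersion into some $\Ph^N$. The special fibre of $\PP,\Y,\dots$ is $P,Y,\dots$, and $d_P$
is the dimension of $P$. Subschemes of special fibres are given their reduced structure. Modules
are left modules. No object is assumed to have a Frobenius structure.

\section{Overcoherence, inverse images and tensor powers}

\subsection{Review and notation}

We collect the results on arithmetic $\D$-modules that will be used.

\begin{vide}[Coherence; {\cite[4.2, 4.3]{B02}, \cite{C15,C16a}}]\label{coh}
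Let $\Qc(\PP)=\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}(\Dh^{(\bullet)}_\PP)$ be
Berthelot's category of quasi-coherent inductive systems. Its coherent objects form a thick
subcategory $\Coh(\PP)$, which the inductive limit identifies with
$D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_{\PP,\Q})$. \emph{All operations are computed in $\Qc$, and
``coherent'' always means ``belonging to $\Coh$''.} This condition is local on $\PP$.

The functors $f^!$, $f_+$ and $\boxtimes$ are defined on $\Qc$. We put
$\E\otimes\F=\Delta^!(\E\boxtimes\F)$. This is the completed derived tensor product over $\OO_\PP$,
shifted by $[-d_P]$, and its unit is $\one=\OO_{\PP,\Q}[d_P]$. The functor $f^!$ commutes with
$\otimes$ and preserves $\one$. The functor $f_+$ commutes with smooth base change and satisfies
the projection formula $f_+(\E'\otimes f^!\E)\cong f_+\E'\otimes\E$.

Coherence is preserved by $f^!$ for $f$ smooth, by $f_+$ for $f$ proper, and by $\boxtimes$. On
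coherent modules $\boxtimes$ is exact, since at each level it is a completed tensor product of
Banach spaces over $K$. Hence, for coherent complexes,
\begin{equation}\label{kunneth}
\HH^n(\E\boxtimes\G)\cong\bigoplus_{i+j=n}\HH^i\E\boxtimes\HH^j\G .
\end{equation}
\end{vide}

\begin{vide}[Local cohomology; {\cite[2.2]{C04}, \cite{C16a}}]\label{loc}
For $Y$ locally closed in $P$ there is a functor $\RG_Y=\RG_Y(\one)\otimes-$ on $\Qc(\PP)$, which
depends only on the set $Y$. One has
\[
\RG_Y\RG_{Y'}\cong\RG_{Y\cap Y'},\qquad f^!\RG_Y\cong\RG_{f^{-1}Y}f^!,\qquad
\RG_Yf_+\cong f_+\RG_{f^{-1}Y}.
\]
For $Z$ closed in $Y$ there is a distinguished triangle $\RG_Z\to\RG_Y\to\RG_{Y\setminus Z}$, which
splits if $Z$ is also open in $Y$. For $Z$ closed in $P$ we write
$\E(\hdag Z)=\RG_{P\setminus Z}\E$. A coherent $\E$ is supported in $Z$ if and only if
$\RG_Z\E\cong\E$. If $u:\Y\to\PP$ is a closed immersion of formal schemes, then
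$u_+u^!\cong\RG_Y$. Moreover $u_+$ and $u^!$ are inverse exact equivalences between coherent
complexes on $\Y$ and coherent complexes on $\PP$ supported in $Y$ (Berthelot--Kashiwara,
\cite[5.3.3]{B02}).
\end{vide}

\begin{vide}[Overcoherence; {\cite[3.1, 3.2]{C04}, \cite{C16a}}]\label{ovcoh}
A complex $\E$ is \emph{overcoherent} if $(g^!\E)(\hdag T)$ is coherent for every smooth
$g:\PP'\to\PP$ and every divisor $T$ of $P'$, possibly empty. Overcoherent complexes form a thick
subcategory. They are stable under $\RG_Y$, under all $f^!$, and under $f_+$ for $f$ proper. A
coherent complex is overcoherent if and only if its cohomology modules are.

Let $g:\PP'\to\PP$ be proper and smooth, and let $X'\subset P'$ be a closed subscheme that maps
isomorphically onto $X\subset P$. For $\E$ overcoherent and supported in $X$, one has
\begin{equation}\label{indep}
g_+\RG_{X'}g^!\E\cong\E .
\end{equation}
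\end{vide}

\begin{vide}[Duality; \cite{V00,V04,C11a}]\label{dual}
The dual functor $\DD$ is an involution of $\Coh(\PP)$ of local nature, and it commutes with proper
direct images. For a coherent module $\E$ one has $\HH^i\DD\E=0$ for $i>0$. The module is
\emph{holonomic} if this also holds for $i<0$. A complex is holonomic if its cohomology modules
are. It is \emph{overholonomic} \cite{C09} if it stays overcoherent under every finite composite of
functors $\DD\circ(\hdag T)\circ g^!$, with $g$ smooth and $T$ a divisor.
\end{vide}

\begin{vide}[Isocrystals]\label{isoc}
Let $T$ be a divisor of $P$. Isocrystals on $P\setminus T$ overconvergent along $T$ are the same
as coherent $\D^\dag_\PP(\hdag T)_\Q$-modules whose restriction to $\PP\setminus T$ is
$\OO_\Q$-coherent (Berthelot; see \cite[4.4]{B96} and \cite[2.2.12]{C06a}). Up to the usual shifts,
$f^!$ and $\otimes$ induce the inverse image and the tensor product of isocrystals \cite{C15}. If
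such an isocrystal $\E$ lies in $\Coh(\PP)$, then by \cite{C05} and \cite{V00}
\begin{equation}\label{dualisoc}
(\DD\E)(\hdag T)\cong\E^\vee .
\end{equation}
\end{vide}

\begin{vide}[The constant coefficient; {\cite[6.3.1]{C06b}}]\label{const}
Let $g:\PP'\to\PP$ be proper and smooth. Let $Z'\subset P'$ be a smooth integral closed subscheme,
with image $Z$. Let $T$ be a divisor of $P$ such that $U=Z\setminus T$ is smooth and
$U'=Z'\setminus g^{-1}T\to U$ is finite and \'etale. Then $\RG_U\one$ is a direct summand of
$g_+\RG_{U'}\one$.
\end{vide}

\subsection{Overcoherence along a closed subscheme}

\begin{theo}\label{A}
Let $\PP$ be a formal scheme, $X$ a closed subscheme of $P$, and $\E\in\Qc(\PP)$. The following
are equivalent:
\begin{enumerate}
\item $f^!\E$ is coherent for every morphism of formal schemes $f:\Y\to\PP$ with $f(Y)\subset X$;
\item $\RG_X\E$ is overcoherent.
\end{enumerate}
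\end{theo}

\begin{proof}
For $f$ as in (1) we have $f^!\E\cong f^!\RG_X\E$. So (2) implies (1) by \ref{ovcoh}.

Assume (1). For $g$ smooth, (1) also holds for the pair $(g^{-1}X,g^!\E)$. By the localization
triangle, it is therefore enough to prove the following for all $(\PP,X,\E)$ satisfying (1):
\emph{$\RG_Z\E$ is coherent for every closed $Z\subset X$.} We use induction on $\dim Z$, starting
with $Z$ empty. We may suppose that $\PP$ is affine and connected. Two irreducible components of
$Z$ meet in smaller dimension, so by \ref{loc} we may also suppose that $Z$ is irreducible.

By \cite{dJ} there is a projective, surjective, generically \'etale morphism $Z'\to Z$ with $Z'$
smooth and integral. Embed $Z'$ over $P$ in the special fibre of $\PP'=\PP\times\Ph^N$, and let $g$
be the projection. Choose a divisor $T$ not containing $Z$ for which \ref{const} applies. By
induction $\RG_{Z\cap T}\E$ is coherent, so it remains to treat $\RG_U\E$. Tensor \ref{const} with
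$\E$. By the projection formula, $\RG_U\E$ is a direct summand of $g_+\RG_{U'}g^!\E$. As $g$ is
proper, it suffices to show that the first two terms of the triangle
\[
\RG_{Z'\cap g^{-1}T}\,g^!\E\longrightarrow\RG_{Z'}\,g^!\E\longrightarrow\RG_{U'}\,g^!\E
\]
are coherent. The first is coherent by induction. Locally on $\PP'$, the inclusion of $Z'$ lifts to
a closed immersion $u$ of formal schemes. The second term is then $u_+(g\circ u)^!\E$, which is
coherent by (1).
\end{proof}

\subsection{The case of modules with a coherent tensor power}

\begin{theo}\label{B}
Let $\Y$ be a formal scheme with $Y$ of pure dimension $d$, and let $\N$ be a coherent
$\D^\dag_{\Y,\Q}$-module. If $\N^{\otimes r}$ is coherent for some $r>d$, then $\N$ is
$\OO_{\Y,\Q}$-coherent on a dense open subset.
\end{theo}

\begin{proof}
We may suppose that $\Y=\mathrm{Spf}\,A$ is connected and has \'etale coordinates, and that $\N$
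comes from a coherent $\Dh^{(m_0)}_\Y$-module $\N^{(m_0)}$ without $p$-torsion. For $m\ge m_0$ let
$\N^{(m)}$ be the quotient of $\Dh^{(m)}_\Y\otimes_{\Dh^{(m_0)}_\Y}\N^{(m_0)}$ by its $p$-torsion.
This system represents $\N$. Let $D_m$ and $N_m$ be the global sections of $\Dh^{(m)}_\Y$ and
$\N^{(m)}$. Fix generators $e_1,\dots,e_s$ of $N_{m_0}$. Their images generate each $N_m$.

Recall from \cite[2.2]{B96} that $D_m$ has the topological $A$-basis
\[
\partial^{\langle\alpha\rangle_m}
=\prod_{i=1}^d\frac{\lfloor\alpha_i/p^m\rfloor!}{\alpha_i!}\,\partial_i^{\alpha_i},
\qquad\alpha\in\mathbb N^d,
\]
and that the ring $D_m/\varpi$ is generated by its operators of order at most $p^m$.

Let $R$ be the completion of the local ring $A_{(\varpi)}$. It is a discrete valuation ring with
uniformizer $\varpi$ and residue field $k(Y)$. Put
\[
V_m=R\,\widehat\otimes_A\,N_m,\qquad
W_m=V_m\,\widehat\otimes_R\cdots\widehat\otimes_R\,V_m\quad(r\text{ factors}).
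\]
Modulo $\varpi^n$ these modules are flat over $R/\varpi^n$, so they have no $p$-torsion. They are
$D_m$-modules, and $W_m/\varpi=(V_m/\varpi)^{\otimes r}$. Let $L_m\subset W_m$ be the $R$-module
spanned by the images of the tensors $x_1\otimes\dots\otimes x_r$ with $x_i\in N_{m_0}$. For
$b\ge0$ let $\nu_m(b)\le\infty$ be the minimal number of generators of the image of $L_m$ in
$W_m/\varpi p^bW_m$. Over $R$, a submodule never needs more generators than the module containing
it.

\medskip
$1^\circ)$ \emph{There is an $m$ such that $\nu_m(b)=O(b^d)$ as $b\to\infty$.}

Let $\mathcal T^{(m)}$ be the $\HH^0$ of the $r$-th completed derived tensor power of $\N^{(m)}$.
There are natural maps
\[
N_m^{\otimes r}\longrightarrow\Gamma(\Y,\mathcal T^{(m)})\longrightarrow W_m ,
\]
compatible with change of $m$, and the second is $D_m$-linear. By hypothesis, the system
$\mathcal T^{(\bullet)}$ is isomorphic to a coherent system, up to isogeny and reindexing. Hence
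there are integers $a\ge0$ and $m>m_1\ge m_0$, and a coherent $\Dh^{(m_1)}_\Y$-module $\G$, such
that $p^a$ times the transition map factors as
\[
\mathcal T^{(m_0)}\longrightarrow\G\longrightarrow\mathcal T^{(m)},
\]
with the second arrow $\Dh^{(m_1)}_\Y$-linear. The $D_{m_1}$-module $\Gamma(\Y,\G)$ is finitely
generated. Let $w_1,\dots,w_t\in W_m$ be the images of its generators. Modulo any power of
$\varpi$, the module $p^aL_m$ then lies in the $R$-span of the elements
$\partial^{\langle\alpha\rangle_{m_1}}w_j$.

The formula $v_p(n!)=\lfloor n/p\rfloor+v_p(\lfloor n/p\rfloor!)$ and the inequality $m>m_1$ show
that $\partial^{\langle\alpha\rangle_{m_1}}\in p^{\lfloor\alpha_i/p^{m_1+1}\rfloor}D_m$ for each
$i$. So modulo $\varpi p^{a+b}$ we only need those $\alpha$ with all
$\alpha_i<(a+b+1)p^{m_1+1}$. Since $W_m$ has no torsion, we obtain
\[
\nu_m(b)\le t\,\bigl((a+b+1)\,p^{m_1+1}\bigr)^d .
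\]

$2^\circ)$ \emph{For this $m$, the space $V_m/\varpi$ has finite dimension over $k(Y)$.}

Let $F_j\subset V_m/\varpi$ be the span of the $\partial^{\langle\alpha\rangle_m}e_i$ with
$|\alpha|\le jp^m$. If $F_j=F_{j+1}$, then $F_j$ is stable under $D_m$, so it is the whole space.
Suppose that the dimension is infinite. Then $\dim F_j\ge j+1$ for all $j$. Choose
$v_0,\dots,v_j\in V_m$, independent modulo $\varpi$, of the form
$\partial^{\langle\alpha\rangle_m}e_i$ with $|\alpha|\le jp^m$.

We have $p^{|\alpha|}\partial^{\langle\alpha\rangle_m}\in\Z_p\,\partial^\alpha$, so each
$p^{jp^m}v_i$ lies in the image of $N_{m_0}$. Put $b=rjp^m$. The $(j+1)^r$ elements
$p^b\,v_{i_1}\otimes\dots\otimes v_{i_r}$ lie in $L_m$, and they are independent in the vector
space $p^bW_m/\varpi p^bW_m$. Thus
\[
\nu_m(rjp^m)\ge(j+1)^r\qquad\text{for all }j.
\]
As $r>d$, this contradicts $1^\circ)$.

\medskip
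$3^\circ)$ \emph{Conclusion.}

By $2^\circ)$ and completeness, $V_m$ is a finite free $R$-module. For $m'\ge m$ the map
$V_m[1/p]\to V_{m'}[1/p]$ has dense image, because operators of finite order are dense. Its source
has finite dimension, so it is surjective. After increasing $m$, all these maps are bijective.

The finitely generated $D_m/\varpi$-module $N_m/\varpi$ has finite generic rank. Choose a finitely
generated $A/\varpi$-submodule of full rank that contains the $e_i$. After shrinking $\Y$, it is
stable under the finitely many $\partial^{\langle\alpha\rangle_m}$ with $|\alpha|\le p^m$, so it
equals $N_m/\varpi$. Shrinking $\Y$ does not change the modules $V_{m'}$. We may therefore suppose
that $N_m$ is a finite free $A$-module. Its $p$-adic norm is then induced by that of $V_m$.

For every $m'\ge m$, the lattices $V_m$ and $V_{m'}$ define equivalent norms on $V_m[1/p]$. Hence
the operators $\partial^{\langle\alpha\rangle_{m'}}$ on $N_m[1/p]$ are bounded uniformly in
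$\alpha$. Since this holds for all $m'$, the connection of $\N^{(m)}_\Q$ is convergent. By
\cite[3.1]{B90} (see also \cite[4.1.4]{B96}), such a module is unchanged by extension of scalars
from $\Dh^{(m)}_{\Y,\Q}$ to $\D^\dag_{\Y,\Q}$. So $\N\cong\N^{(m)}_\Q$, which is
$\OO_{\Y,\Q}$-coherent.
\end{proof}

\section{On the equivalence between stability under two operations and under six}

\subsection{Definitions and first properties}

\begin{defi}
A \emph{family} is a set of isomorphism classes of pairs $(\PP,\E)$, with $\PP$ a projective formal
scheme and $\E\in\Coh(\PP)$. For a family $\CC$, we write $\CC(\PP)$ for the corresponding full
subcategory of $\Coh(\PP)$.
\begin{enumerate}
\item A family is \emph{admissible} if $\E_1\boxtimes\dots\boxtimes\E_r$ is overcoherent for all
its members $\E_1,\dots,\E_r$, repetitions being allowed.
\item A family $\CC$ is a \emph{six-functor system} if each $\CC(\PP)$ is a thick triangulated
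subcategory containing $\one$, and if $\CC$ is stable under $f^!$, $f_+$, $\otimes$, $\RG_Y$,
$\HH^i$ and $\DD$.
\end{enumerate}
\end{defi}

The second name is justified as in \cite[1.1]{AC}. To a variety $Y$, locally closed in $P$, one
attaches the objects $\E\in\CC(\PP)$ with $\E\cong\RG_Y\E$. The dual functor on $Y$ is $\RG_Y\DD$,
and $f^+$, $f_!$ and $\mathcal Hom$ are obtained from $f^!$, $f_+$ and $\otimes$ by duality.

Admissibility can be tested on finite subfamilies. By Zorn's lemma, every admissible family is
contained in a maximal one. \emph{Until the end of the proof of \ref{duality}, we fix a maximal
admissible family $\CC$.}

\begin{lemm}\label{five}
Each $\CC(\PP)$ is a thick triangulated subcategory containing $\one$. The family $\CC$ is stable
under $f^!$, $f_+$, $\otimes$, $\RG_Y$ and $\HH^i$.
\end{lemm}

\begin{proof}
By maximality, $\CC$ is stable under $\boxtimes$ and contains the unit on $\mathrm{Spf}\,\V$. Let
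$\F$ be a quasi-coherent complex on a projective formal scheme. Suppose that there are
$\E_1,\dots,\E_s\in\CC$ with the following property:
\begin{center}
$(*)$\quad if $\G$ is coherent and all the $\E_i\boxtimes\G$ are overcoherent, then so is
$\F\boxtimes\G$.
\end{center}
By induction on the number of factors equal to $\F$, every external product of copies of $\F$ and
members of $\CC$ is then overcoherent. So $\F\in\CC$ by maximality.

By \ref{ovcoh}, property $(*)$ holds for shifts, cones and direct summands of members of $\CC$. It
holds for $f^!\E$, $f_+\E$ and $\RG_Y\E$, with $\E\in\CC$, because these three functors commute
with $-\boxtimes\G$ and preserve overcoherence. It holds for $\HH^i\E$ because, by
\eqref{kunneth}, the cohomology modules of $(\HH^i\E)\boxtimes\G$ are direct summands of those of
$\E\boxtimes\G$. Finally, units and tensor products are inverse images of members already obtained.
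\end{proof}

\begin{lemm}\label{generic}
Let $\E\in\CC(\PP)$ be a module, with support $X$. There is a dense smooth open subset $Y$ of $X$
such that, near each point of $Y$, we have $\E\cong u_+\N$, where $u$ lifts the inclusion of $Y$
and $\N$ is a convergent isocrystal.
\end{lemm}

\begin{proof}
Restrict to an affine neighbourhood of a generic point of $X$ in which $X$ is smooth and
irreducible. Lift the inclusion of $X$ to a closed immersion $u$. Then $\N=u^!\E$ is a coherent
module and $\E\cong u_+\N$. By \ref{five}, $\E^{\otimes r}$ is coherent for all $r\ge1$, and it is
supported in $X$. So $\N^{\otimes r}\cong u^!(\E^{\otimes r})$ is coherent, and \ref{B} applies.
\end{proof}

\begin{lemm}[Descent along finite maps]\label{descent}
Let $f:\PP\to\Sc$ be a smooth morphism of projective formal schemes. Let $X\subset P$ be a closed
subscheme that is finite over $S$, and let $\F\in\Coh(\PP)$ be supported in $X$. If
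$f_+\F\in\CC(\Sc)$, then $\F\in\CC(\PP)$.
\end{lemm}

\begin{proof}
Let $S_1\subset S$ be locally closed and put $X_1=X\cap f^{-1}S_1$. Call $S_1$ \emph{good} if the
diagonal is an open subset of $X_1\times_SX_1$. This is a purely topological condition.

Every irreducible closed $S_1$ has a good dense open subset. Indeed, the generic fibre of
$X_1\times_SX_1\to S_1$ is discrete. So the intersection of the diagonal with the closure of its
complement misses that fibre, and we may remove its image from $S_1$. By noetherian induction, $S$
has a finite filtration by closed subsets with good successive differences. By the localization
triangles, it suffices to show that $\RG_{X_1}\F\in\CC(\PP)$ when $S_1$ is good.

Let $p_1,p_2$ be the projections of $\PP\times_\Sc\PP$, and let $\Delta$ be the diagonal. Smooth
base change and \ref{loc} give
\[
\RG_{X_1}f^!f_+\F\cong p_{1+}\RG_{X_1\times_SX_1}\,p_2^!\F .
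\]
The left side is in $\CC(\PP)$ by \ref{five}. Since $\Delta(X_1)$ is open and closed in
$X_1\times_SX_1$, the right side has the direct summand
\[
p_{1+}\RG_{\Delta(X_1)}\,p_2^!\F\cong p_{1+}\Delta_+\RG_{X_1}\Delta^!p_2^!\F\cong\RG_{X_1}\F .
\qedhere
\]
\end{proof}

\subsection{The case of overconvergent isocrystals on affine space}

Let $d\ge1$, and let $H$ be the hyperplane at infinity of $\mathbb P^d_k$. In this subsection $\E$
is an isocrystal on $\mathbb A^d_k$, overconvergent along $H$, which belongs to $\CC(\Ph^d)$.

\begin{lemm}\label{vee}
The dual isocrystal $\E^\vee$ belongs to $\CC(\Ph^d)$.
\end{lemm}

\begin{proof}
Let $B=K[t_1,\dots,t_d]^\dag$ be the ring of series that converge on some polydisc of radius $>1$.
Then $\E$ is a finite projective $B$-module with an integrable connection, say of rank $n\ge1$. The
ring $B$ is factorial \cite[1.4]{GK}, so $\mathcal L=\bigwedge^n\E$ is free. Its connection is
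given by a closed form. Termwise integration is possible in $B$, so this form is $dh$ for some
$h\in B$.

The series $h$ is bounded on a polydisc of radius $>1$. Hence $\exp(p^ah)$ is a unit of $B$ for $a$
large, and $\mathcal L^{\otimes p^a}$ is trivial. It follows that
\[
\E^\vee\cong\textstyle\bigwedge^{n-1}\E\otimes\mathcal L^{\otimes(p^a-1)}
\]
as isocrystals. This is a direct summand of a tensor power of $\E$. We conclude by \ref{isoc} and
\ref{five}.
\end{proof}

For an integer $e$, consider the following property.
\begin{enumerate}
\item[$(P_e)$] If $\F\in\CC$ has support of dimension at most $e$, then $\DD\F\in\CC$.
\end{enumerate}

\begin{prop}\label{affine}
If $(P_{d-1})$ holds, then $\DD\E\in\CC(\Ph^d)$.
\end{prop}

\begin{proof}
By \eqref{dualisoc} and \ref{vee}, $(\DD\E)(\hdag H)$ is in $\CC$. It remains to treat
$\RG_H\DD\E$.

Let $b:\PP'\to\Ph^d$ be the blow-up of the zero section of $\Ah^d$. Let $f:\PP'\to\Ph^{d-1}$ be the
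projection from this point, a bundle of projective lines. Then $H'=b^{-1}H$ maps isomorphically
onto $\mathbb P^{d-1}_k$. The object $\E'=b^!\E$ belongs to $\CC(\PP')$, and it is an isocrystal
overconvergent along $H'$. Put $\Phi=\RG_{H'}\DD\E'$. By \eqref{dualisoc}, the localization
triangle of $\DD\E'$ reads
\[
\Phi\longrightarrow\DD\E'\longrightarrow b^!(\E^\vee).
\]
The third term is in $\CC$ by \ref{vee} and \ref{five}. In particular $\Phi$ is coherent.

Apply $f_+$ to this triangle. The third term stays in $\CC$. The middle term becomes $\DD f_+\E'$,
which is in $\CC$ by $(P_{d-1})$, because $f_+\E'\in\CC(\Ph^{d-1})$. Hence $f_+\Phi\in\CC$. Since
$\Phi$ is supported in $H'$, Lemma \ref{descent} gives $\Phi\in\CC(\PP')$.

Finally, $b$ is an isomorphism over a neighbourhood of $H$. The coherent complexes $b_+\Phi$ and
$\RG_H\DD\E$ are supported in $H$ and are isomorphic on that neighbourhood. So they are isomorphic,
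and $\RG_H\DD\E\in\CC$.
\end{proof}

\subsection{The general case}

We use the following theorem of Kedlaya \cite[Theorem 1]{Ke}. Let $X$ be a reduced projective
$k$-scheme of pure dimension $d$, and let $Y$ be a dense open subset. Then there is a finite
morphism $\pi:X\to\mathbb P^d_k$, \'etale over $\mathbb A^d_k$, with
$\pi^{-1}(\mathbb A^d_k)\subset Y$. For $d=0$ this is the structure morphism, and $H$ is empty.

\begin{prop}\label{duality}
A maximal admissible family $\CC$ is a six-functor system, and all its members are holonomic.
\end{prop}

\begin{proof}
$1^\circ)$ In view of \ref{five}, the first assertion amounts to $(P_d)$ for all $d$. Property
$(P_{-1})$ is trivial. Assume $(P_{d-1})$, and let $\E\in\CC(\PP)$ have support of dimension $d$.
By truncation we may suppose that $\E$ is a module. Let $X$ be the union of the $d$-dimensional
components of its support. The complex $\E(\hdag X)$ is in $\CC$ and has support of dimension
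$<d$. So do the modules $\HH^i\RG_X\E$ for $i\ne0$. We may therefore replace $\E$ by
$\HH^0\RG_X\E$, whose support is $X$.

Take $Y\subset X$ as in \ref{generic}, and then $\pi$ as in Kedlaya's theorem. Let $p_1,p_2$ be the
projections of $\PP\times\Ph^d$, and let $X'$ be the graph of $\pi$. Put
\[
\E'=\RG_{X'}p_1^!\E,\qquad\E''=p_{2+}\E' .
\]
Both belong to $\CC$, and $p_{1+}\E'\cong\E$ by \eqref{indep}.

We claim that $\DD\E''\in\CC$. If $d=0$, this holds because $\CC(\mathrm{Spf}\,\V)$ contains all
bounded complexes of finite-dimensional $K$-vector spaces. Let $d\ge1$. Over $\Ah^d$, the complex
$\E''$ is the direct image of a convergent isocrystal by a finite \'etale lift of $\pi$, so its
cohomology there is $\OO_\Q$-coherent. By \ref{isoc} and \ref{five}, the cohomology modules of
$\E''(\hdag H)$ are overconvergent isocrystals belonging to $\CC$. Their duals under $\DD$ are in
$\CC$ by \ref{affine}. The dual of $\RG_H\E''$ is in $\CC$ by $(P_{d-1})$. This proves the claim.

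Now $\DD\E'$ is coherent and supported in $X'$, which is finite over $\mathbb P^d_k$. Moreover
$p_{2+}\DD\E'\cong\DD\E''$ is in $\CC$. Lemma \ref{descent} gives $\DD\E'\in\CC$. Hence
$\DD\E\cong p_{1+}\DD\E'$ is in $\CC$, which proves $(P_d)$.

\medskip
$2^\circ)$ Let $\E\in\CC(\PP)$ be a module, and suppose that it is not holonomic. Let
$\F=\HH^{-i}\DD\E$ be the lowest nonzero cohomology module of its dual, so that $i>0$. By
$1^\circ)$ we have $\F\in\CC$. By \ref{generic}, on some open subset $\F$ is the direct image of a
nonzero convergent isocrystal by a closed immersion. Thus $\HH^0\DD\F\ne0$, by \ref{dual} and
\eqref{dualisoc}.

On the other hand, dualizing the truncation triangle of $\DD\E$ gives a triangle
\[
\DD(\tau_{>-i}\DD\E)\longrightarrow\E\longrightarrow(\DD\F)[-i].
\]
By \ref{dual}, its first term is concentrated in degrees $<i$. Hence
$\HH^0\DD\F\cong\HH^i\E=0$, a contradiction.
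\end{proof}

\begin{theo}\label{main}
Let $\GG$ be a family of coherent complexes on projective formal schemes. The following are
equivalent:
\begin{enumerate}
\item for all members $(\PP_1,\E_1),\dots,(\PP_r,\E_r)$ of $\GG$, every formal scheme $\Y$ and all
morphisms $f_i:\Y\to\PP_i$, the complex $f_1^!\E_1\otimes\dots\otimes f_r^!\E_r$ is coherent;
\item all external products of members of $\GG$ are overcoherent;
\item $\GG$ is contained in a six-functor system.
\end{enumerate}
When these conditions hold, the members of $\GG$ are holonomic and overholonomic. In particular,
every six-functor system consists of holonomic complexes.
\end{theo}

\begin{proof}
The complex in (1) is the inverse image of $\E_1\boxtimes\dots\boxtimes\E_r$ by $(f_1,\dots,f_r)$.
So (1) and (2) are equivalent by \ref{A}. If (2) holds, then $\GG$ lies in a maximal admissible
family, and \ref{duality} gives (3) together with holonomicity.

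Let $\CC$ now be any six-functor system. Let $\E\in\CC(\PP)$, and let $f:\Y\to\PP$ be a morphism
with $\Y$ affine. Factor $f$ through a closed immersion $\Y\to\PP\times\Ah^N$. Let
$u:\Y\to\PP\times\Ph^N$ be the resulting immersion, and let a bar denote closure in
$P\times\mathbb P^N_k$. Put $\F=\RG_{\overline Y}\,p_1^!\E\in\CC$. Then $f^!\E\cong u^!\F$. On
$\PP\times\Ah^N$ the complex $\F$ is supported in $Y$, so $f^!\E$ is coherent by
Berthelot--Kashiwara. For a divisor $T$ of $Y$ we also get
\[
(f^!\E)(\hdag T)\cong u^!\bigl(\F(\hdag\overline T)\bigr),\qquad\DD f^!\E\cong u^!\DD\F .
\]
Thus, on arbitrary formal schemes, the complexes that are locally inverse images of members of
$\CC$ are coherent, and they are stable under inverse images, localization and duality. It follows
that the members of $\CC$ are overholonomic, and in particular overcoherent. Since $\CC$ is stable
under $\boxtimes$, this shows that (3) implies (2) and completes the proof.
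\end{proof}

\begin{exem}
For $\alpha\in\Z_p$, let $\mathcal K_\alpha$ be the Kummer isocrystal $t^\alpha$ on $\Ph^1$,
overconvergent along $\{0,\infty\}$. Let $\Sigma\subset\Z_p$ be a subgroup containing no Liouville
number. Then the $\mathcal K_\alpha$ with $\alpha\in\Sigma$ satisfy (2). To see this, run the
induction in the proof of \ref{A} for a smooth inverse image of an external product. If $Z$ lies
in the polar divisor, there is nothing to prove. Otherwise, one can first remove from $Z$ the polar
divisor and the singular locus, and choose the alteration so that their inverse image is a strict
normal crossings divisor. On the alteration, the isocrystal is locally an \'etale inverse image of
an external product of Kummer isocrystals with exponents in $\Sigma$, twisted by a convergent
isocrystal, so it is coherent by \cite[4.3, 5.1]{B90}. Descent along a generically \'etale
alteration for such isocrystals is a further input, which we do not review; see \cite{CT,C18} for
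results of this kind. This example is only an illustration and is not used above.
\end{exem}

\begin{rema}
\begin{enumerate}
\item Theorems \ref{A} and \ref{B} hold on all formal schemes. Projectivity enters the proof of
\ref{main} through Kedlaya's covers, through the finite order of the determinant in \ref{vee}, and
through the projection in \ref{affine}. We prove nothing about duality for complexes on non-proper
formal schemes that do not come locally from projective ones.
\item As stated in \ref{coh}, coherence of an inverse image is understood in the category of
inductive systems, following \cite{C16a,C18}. In \cite{C08} the hypothesis is phrased in terms of
the inductive limit. Theorem \ref{A} answers the question of \cite{C08} in the former setting.
\item No extension of $\V$ occurs in the hypotheses of \ref{main}. We have not shown that
admissibility is preserved by such extensions.
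\end{enumerate}
\end{rema}

\begin{thebibliography}{C16b}

\bibitem[AC]{AC} T. Abe and D. Caro, \emph{Theory of weights in $p$-adic cohomology}, Amer. J.
Math. 140 (2018).

\bibitem[B90]{B90} P. Berthelot, \emph{Cohomologie rigide et th\'eorie des $\D$-modules}, in
$p$-adic Analysis (Trento, 1989), Lecture Notes in Math. 1454 (1990).

\bibitem[B96]{B96} P. Berthelot, \emph{$\D$-modules arithm\'etiques I. Op\'erateurs
diff\'erentiels de niveau fini}, Ann. Sci. \'Ec. Norm. Sup. 29 (1996).

\bibitem[B02]{B02} P. Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des
$\D$-modules}, Ast\'erisque 279 (2002).

\bibitem[C04]{C04} D. Caro, \emph{$\D$-modules arithm\'etiques surcoh\'erents. Application aux
fonctions $L$}, Ann. Inst. Fourier 54 (2004).

\bibitem[C05]{C05} D. Caro, \emph{Comparaison des foncteurs duaux des isocristaux surconvergents},
Rend. Sem. Mat. Univ. Padova 114 (2005).

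\bibitem[C06a]{C06a} D. Caro, \emph{Fonctions $L$ associ\'ees aux $\D$-modules arithm\'etiques.
Cas des courbes}, Compositio Math. 142 (2006).

\bibitem[C06b]{C06b} D. Caro, \emph{D\'evissages des $F$-complexes de $\D$-modules arithm\'etiques
en $F$-isocristaux surconvergents}, Invent. Math. 166 (2006).

\bibitem[C08]{C08} D. Caro, \emph{Une caract\'erisation de la surcoh\'erence}, arXiv preprint,
February 2008.

\bibitem[C09]{C09} D. Caro, \emph{$\D$-modules arithm\'etiques surholonomes}, Ann. Sci. \'Ec.
Norm. Sup. 42 (2009).

\bibitem[C11a]{C11a} D. Caro, \emph{Holonomie sans structure de Frobenius et crit\`eres
d'holonomie}, Ann. Inst. Fourier 61 (2011).

\bibitem[C11b]{C11b} D. Caro, \emph{Stabilit\'e de l'holonomie sur les vari\'et\'es
quasi-projectives}, Compositio Math. 147 (2011).

\bibitem[C15]{C15} D. Caro, \emph{Sur la stabilit\'e par produit tensoriel de complexes de
$\D$-modules arithm\'etiques}, Manuscripta Math. 147 (2015).

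\bibitem[C16a]{C16a} D. Caro, \emph{Syst\`emes inductifs coh\'erents de $\D$-modules
arithm\'etiques logarithmiques, stabilit\'e par op\'erations cohomologiques}, Doc. Math. 21 (2016).

\bibitem[C16b]{C16b} D. Caro, \emph{La surcoh\'erence entra\^ine l'holonomie}, Bull. Soc. Math.
France 144 (2016); arXiv:1103.1579.

\bibitem[C18]{C18} D. Caro, \emph{Unipotent monodromy and arithmetic $\D$-modules}, Manuscripta
Math. 156 (2018); arXiv:1404.5856.

\bibitem[C26]{C26} D. Caro, \emph{Arithmetic $\D$-modules over Laurent series fields: the relative
case}, arXiv:2608.21015.

\bibitem[CT]{CT} D. Caro and N. Tsuzuki, \emph{Overholonomicity of overconvergent $F$-isocrystals
over smooth varieties}, Ann. of Math. 176 (2012).

\bibitem[De]{De} P. Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in
SGA $4\frac12$, Lecture Notes in Math. 569 (1977).

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math.
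IH\'ES 83 (1996).

\bibitem[GK]{GK} E. Grosse-Kl\"onne, \emph{Rigid analytic spaces with overconvergent structure
sheaf}, J. reine angew. Math. 519 (2000).

\bibitem[Ke]{Ke} K. S. Kedlaya, \emph{More \'etale covers of affine spaces in positive
characteristic}, J. Algebraic Geom. 14 (2005).

\bibitem[V00]{V00} A. Virrion, \emph{Dualit\'e locale et holonomie pour les $\D$-modules
arithm\'etiques}, Bull. Soc. Math. France 128 (2000).

\bibitem[V04]{V04} A. Virrion, \emph{Trace et dualit\'e relative pour les $\D$-modules
arithm\'etiques}, in Geometric Aspects of Dwork Theory, de Gruyter (2004).

\end{thebibliography}
\end{document}
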